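\documentclass[reqno,12pt]{amsart}
\usepackage{amsmath,amsfonts,amsthm,amssymb}
\usepackage[colorlinks]{hyperref}

\theoremstyle{plain}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{proposition}[lemma]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[lemma]{Example}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{question}[lemma]{Question}

\newcommand{\Zset}{\mathbb Z}
\newcommand{\Qset}{\mathbb Q}
\newcommand{\Stab}{\operatorname{Stab}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\C}{\mathcal C}

\title[Dimension groups with group action]{The Effros--Handelman--Shen theorem for dimension groups with group action}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
For any group $\Gamma$ and any subgroup $\Delta$, we characterize the direct limits of the ordered $\Gamma$-groups $\Zset[\Gamma/\Delta]^n$. This removes the Noetherian and normality hypotheses from the structure theorem of Va\v s, and it determines the Grothendieck $\Gamma$-groups of graded ultramatricial rings for every countable $\Gamma$.

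We then prove equivariant forms of the Effros--Handelman--Shen theorem. A dimension group with an action of a finite group is a direct limit of simplicial groups with permutation actions if and only if its invariant subquotients are, as unordered modules, direct limits of permutation modules. If $\Gamma$ is locally finite, the direct limits of the groups $\Zset[\Gamma]^n$ are characterized by the classical axioms and two axioms on norms over finite subgroups. If $\Gamma$ is not locally finite, no set of first-order axioms characterizes them.
\end{abstract}

\maketitle

\section{Introduction}

A \emph{dimension group} is a directed, unperforated, partially ordered abelian group with the interpolation property. By the Effros--Handelman--Shen (EHS) theorem \cite{EHS}, these are exactly the direct limits of the simplicial groups $\Zset^n$. The proof has two halves. The first derives the \emph{strong decomposition property} (SDP) from the order axioms. The second builds a directed system from (SDP).

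Va\v s \cite{Vas} studies ordered groups with an action of a group $\Gamma$, such as the Grothendieck $\Gamma$-groups $K_0^\Gamma(R)$ of $\Gamma$-graded rings. The building blocks are now the groups $\Zset[\Gamma/\Delta]^n$, and \emph{dimension $\Gamma$-groups} are defined by an equivariant form of (SDP). The main results \cite[Theorems 5.12 and 5.13]{Vas} establish the second half, and realization by graded ultramatricial rings, when $\Zset[\Gamma]$ is Noetherian and $\Delta$ is normal. Question 6.1 of \cite{Vas} concerns the Noetherian hypothesis, and Question 6.3 asks for the first half. We prove the second half for all $\Gamma$ and $\Delta$, and we determine the groups $\Gamma$ for which the first half is possible.

In section \ref{sec_limits}, we characterize the direct limits of the groups $\Zset[\Gamma/\Delta]^n$ (Theorem \ref{structure}). If $\Delta$ has countable index, the countable ones are exactly the groups realized by graded ultramatricial rings over a graded division ring with support $\Delta$ (Theorem \ref{realization}). The method of this section is that of Lazard's theorem on flat modules \cite{Lazard}; see \cite{Katsov} for semimodules and \cite{GW} for related direct limit lemmas.

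In section \ref{sec_finite}, $\Gamma$ is finite and we prove our main result, Theorem \ref{main}. It says that the only obstructions to an equivariant EHS theorem lie in the module structure of the invariant subquotients. There is no obstruction for lattice-ordered groups (Corollary \ref{lattice}); for $\Gamma=\Zset_2$ this is a theorem of Choi and Dean \cite{CD}, the closest earlier result that we know. A single comparison axiom removes the obstructions exactly when the Sylow subgroups of $\Gamma$ are cyclic (Theorem \ref{cyclic}). The proofs use coflasque lattices, which come from the theory of algebraic tori \cite{EM,CTS}. Cohomological conditions in a similar spirit appear in Izumi's work on Rokhlin actions \cite{Izumi}.

In section \ref{sec_locfin}, we obtain the first half of the EHS theorem for every locally finite group (Theorems \ref{finite_stabilizer} and \ref{free}). This is optimal: for any other group, no first-order axioms suffice (Theorem \ref{dichotomy}).

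In section \ref{sec_remarks}, we answer Questions 6.1 and 6.3 of \cite{Vas} in their literal form, and we determine which finite group actions on dimension groups lift to inductive limit actions on AF algebras.

\section{Direct limits of simplicial \texorpdfstring{$\Gamma$}{Gamma}-groups}\label{sec_limits}

In this section, $\Gamma$ is any group and $\Delta$ is any subgroup.

\subsection{Preliminaries}
An \emph{ordered $\Gamma$-group} is a partially ordered abelian group $G$, always assumed directed, on which $\Gamma$ acts by order automorphisms. We write $G^+$ for its cone and $\Stab(G)$ for the kernel of the action. A \emph{morphism} is an order-preserving $\Zset[\Gamma]$-module map. An \emph{order-unit} is an element $u\geq 0$ such that each $x\in G$ satisfies $x\leq au$ for some $a\in\Zset^+[\Gamma]$. A \emph{generating interval} is an upwards directed convex set $D$, with $0\in D\subseteq G^+$, whose translates generate the monoid $G^+$.

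For a $\Gamma$-set $X$, we order $\Zset[X]$ by $\Zset^+[X]$, and we call it a \emph{permutation $\Gamma$-group} if $X$ has finitely many orbits. We call the groups $\Zset[\Gamma/\Delta]^n$ \emph{$\Delta$-simplicial}. They are the simplicial $\Gamma$-groups of \cite{Vas} with basis stabilizer $\Delta$.

Let $\rho:\Zset[\Gamma]\to\Zset[\Gamma/\Delta]$ be the natural map. Following \cite{Vas}, $G$ is a \emph{dimension $\Gamma$-group} if the condition below holds for some $\Delta\subseteq\Stab(G)$.
\begin{itemize}
\item[(SDP$_\Delta$)] Whenever $\sum_i a_ix_i=0$ with $a_i\in\Zset[\Gamma]$ and $x_i\in G^+$, there are finitely many $y_j\in G^+$ and $b_{ij}\in\Zset^+[\Gamma]$ with $x_i=\sum_j b_{ij}y_j$ and $\sum_i\rho(a_ib_{ij})=0$ for all $i,j$.
\end{itemize}
The condition persists when $\Delta$ is enlarged, so one can take $\Delta$ normal, and even equal to $\Stab(G)$. When we say that $G$ is a \emph{dimension group}, we refer only to the underlying ordered group.

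Compatible morphisms $g_\lambda:P_\lambda\to G$ present $G$ as the direct limit of a directed system $(P_\lambda,g_{\lambda\mu})$ exactly when
\begin{itemize}
\item[(L1)] $G^+=\bigcup_\lambda g_\lambda(P_\lambda^+)$, and
\item[(L2)] each element of $\ker g_\lambda$ is killed by some $g_{\lambda\mu}$.
\end{itemize}
In that case, finitely many elements of $G$ can be \emph{lifted} to some $P_\lambda$ together with any finitely many $\Zset[\Gamma]$-linear equations and inequalities that they satisfy.

\begin{lemma}\label{limit}
Let $\C$ be a set of morphisms $g:P\to G$ from permutation $\Gamma$-groups, closed under finite direct sums up to isomorphism. Assume the following.
\begin{enumerate}
\item Each element of $G^+$ lies in $g(P^+)$ for some $g\in\C$.
\item If $g\in\C$ and $g(z)=0$, then $g=g'h$ for some $g'\in\C$ and some morphism $h$ with $h(z)=0$.
\end{enumerate}
Then $G$ is a direct limit of domains of members of $\C$.
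\end{lemma}
\begin{proof}
Make $\C$ a category whose arrows $g\to g'$ are the morphisms $h$ with $g'h=g$. Any two objects map to their direct sum. Two arrows $g\to g'$ differ by elements of $\ker g'$ on the finitely many module generators of $P$, so finitely many applications of (2) give an arrow which equalizes them. Thus $\C$ is filtered, and it receives a cofinal functor from a directed set \cite[Theorem 1.5]{AR}. By cofinality, every object maps to a term of the resulting system, and every arrow out of a term can be prolonged to a connecting map. So (1) and (2) give (L1) and (L2).
\end{proof}

\begin{lemma}\label{scales}
Let $G$ be a direct limit of permutation $\Gamma$-groups $P_\lambda$, and let $u$ be an order-unit or $D$ a generating interval of $G$. Then $(G,u)$, respectively $(G,D)$, is a direct limit of pairs $(P,v)$, respectively $(P,[0,v])$, where $P$ is spanned by some of the orbits of the basis of some $P_\lambda$ and $v$ is an order-unit of $P$. If $G$ and all $P_\lambda$ are countable, a sequence suffices.
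\end{lemma}
\begin{proof}
Consider the pairs $(\lambda,v)$ with $v\in P_\lambda^+$ and $g_\lambda(v)\in D$. Put $(\lambda,v)\leq(\mu,w)$ if $\lambda\leq\mu$ and $g_{\lambda\mu}(v)\leq w$. This pre-order is directed because $D$ is. Let $P_{\lambda,v}$ be spanned by the orbits which meet the support of $v$. The connecting maps restrict to these groups and send $[0,v]$ into $[0,w]$, and the images of the intervals have union $D$. Each $x\in G^+$ satisfies $0\leq x\leq ad$ for some $a\in\Zset^+[\Gamma]$ and $d\in D$, and lifting this gives (L1). Condition (L2) is inherited. For $u$, use the pairs with $g_\lambda(v)=u$ and require $g_{\lambda\mu}(v)=w$.

In the countable case, choose a countable directed set of indices which contains witnesses for (L1), for the elements of $D$, and for its own instances of (L2). Then pass to a cofinal sequence.
\end{proof}

\subsection{The structure theorem}
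If $y\in G$ is fixed by $\Delta$ and $b=\sum k_i\gamma_i\Delta\in\Zset[\Gamma/\Delta]$, then $by=\sum k_i\gamma_iy$ is well defined.

\begin{definition}
A set $Y\subseteq G^+$ of $\Delta$-fixed elements is \emph{$\Delta$-decomposing} if its translates generate the monoid $G^+$ and the following holds. Whenever $\sum_i a_ix_i=0$ with $a_i\in\Zset[\Gamma]$ and $x_i\in Y$, there are finitely many $y_j\in Y$ and $\Delta$-fixed $b_{ij}\in\Zset^+[\Gamma/\Delta]$ with $x_i=\sum_jb_{ij}y_j$ and $\sum_i a_ib_{ij}=0$ for all $i,j$.
\end{definition}

\begin{theorem}[Structure]\label{structure}
An ordered $\Gamma$-group $G$ is a direct limit of $\Delta$-simplicial groups if and only if it has a $\Delta$-decomposing set. If $\Delta$ is normal, this happens if and only if $\Delta\subseteq\Stab(G)$ and {\rm(SDP$_\Delta$)} holds. The limit can be made to respect a given order-unit or generating interval.

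In particular, for every group $\Gamma$, every dimension $\Gamma$-group is a direct limit of simplicial $\Gamma$-groups.
\end{theorem}
\begin{proof}
Suppose that $G$ is such a limit, and let $Y$ consist of the images of the standard generators of all the terms. Given $\sum a_ix_i=0$ with $x_i\in Y$, push the corresponding generators to a term in which the same relation holds. Take the $b_{ij}$ to be their coordinates there, and the $y_j$ to be the images of the generators of that term.

Conversely, let $\C$ consist of the morphisms $g:\Zset[\Gamma/\Delta]^n\to G$ which send the standard generators $e_i$ into $Y$. Condition (1) of Lemma \ref{limit} is clear. If $g(\sum a_ie_i)=0$, choose $y_j$ and $b_{ij}$ for the elements $x_i=g(e_i)$. Since the $b_{ij}$ are $\Delta$-fixed, $h(e_i)=(b_{ij})_j$ defines a morphism. Together with $g'(e_j)=y_j$, it verifies condition (2).

If $\Delta$ is normal, it acts trivially on $\Zset[\Gamma/\Delta]$. So $\Delta\subseteq\Stab(G)$ and (SDP$_\Delta$) together say that $G^+$ is $\Delta$-decomposing. Both conditions hold in a direct limit of $\Delta$-simplicial groups, by lifting. Order-units and generating intervals are covered by Lemma \ref{scales}.
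\end{proof}

\subsection{Realization}
We use the notation of \cite{Vas}. In particular, $D_R$ is the generating interval of $K_0^\Gamma(R)$, and a graded ultramatricial ring is the limit of a \emph{sequence} of graded matricial rings.

\begin{theorem}[Realization]\label{realization}
Let $\Delta$ have countable index in $\Gamma$, and let $G$ be an ordered $\Gamma$-group with a generating interval $D$. The following are equivalent.
\begin{enumerate}
\item $(G,D)\cong(K_0^\Gamma(R),D_R)$ for a graded ultramatricial ring $R$ over a graded division ring with support $\Delta$.
\item $G$ is countable and has a $\Delta$-decomposing set.
\end{enumerate}
The same holds for order-units and unital rings. In {\rm(1)}, one can take $R$ to be a graded ultramatricial $*$-ring over $F[\Delta]$, for any field $F$.
\end{theorem}
\begin{proof}
By \cite[Proposition 4.7 and Corollary 4.8]{Vas}, the invariant of $R$ is the direct limit of the invariants of its matricial stages, and these are $\Delta$-simplicial. This gives (1)$\Rightarrow$(2). For the converse, Theorem \ref{structure} and Lemma \ref{scales} provide a sequence of $\Delta$-simplicial groups with order-units. It suffices to realize its connecting maps.

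Put $K=F[\Delta]$, with $\delta^*=\delta^{-1}$. Consider free right $\Delta$-sets $S$ with finitely many orbits and with a $\Delta$-map $\deg:S\to\Gamma$. Such a set is determined up to isomorphism by its class $[S]=\sum_{s\Delta\in S/\Delta}\deg(s)\Delta\in\Zset^+[\Gamma/\Delta]$, and every class occurs. For $S\neq\varnothing$, the ring $\End_K(F[S])$ is a graded matrix $*$-ring over $K$ with invariant $(\Zset[\Gamma/\Delta],[S])$; see \cite[\S 3.1]{Vas}.

Let $h$ be a connecting map with matrix $(b_{ij})$, and let the order-units of its source and target be $v=([S_i])_i$ and $w=([S'_j])_j$. Being $\Delta$-fixed, $b_{ij}$ is the class of a finite disjoint union $T_{ij}$ of double cosets of $\Delta$. Since $h(v)\leq w$, we can identify $\coprod_i S_i\times_\Delta T_{ij}$ with a union of orbits of $S_j'$. The formula
\[(r_i)_i\longmapsto\Big(\bigoplus_i (r_i\otimes 1_{F[T_{ij}]})\oplus 0\Big)_j\]
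defines a graded homomorphism $\prod_i\End_K(F[S_i])\to\prod_j\End_K(F[S_j'])$, which is unital if $h(v)=w$. It preserves $*$, because these rings are spanned by partial bijections of the underlying sets and $*$ inverts partial bijections. It sends the projection onto an orbit $s\Delta\subseteq S_i$ to an idempotent of class $(\deg(s)b_{ij})_j$, so it induces $h$.
\end{proof}

\section{Dimension groups with an action of a finite group}\label{sec_finite}

In this section, $\Gamma$ is finite. For a finite group $H$, we write $N_H=\sum_{h\in H}h$.

\subsection{Ideals and coflasque lattices}
We use the following standard facts about a dimension group $G$ \cite[Chapters 2 and 3]{Goodearl}. It is torsion-free and has the Riesz decomposition and refinement properties. Its \emph{ideals} (directed convex subgroups) form a distributive lattice under $+$ and $\cap$. Ideals and quotients by ideals are dimension groups. A sum of ideals with pairwise zero intersections is an ordered direct sum. We write $\langle e\rangle$ for the ideal generated by $e\geq0$. A \emph{$\Gamma$-ideal} is a $\Gamma$-invariant ideal, and a \emph{$\Gamma$-subquotient} is a quotient $I/I'$ of $\Gamma$-ideals.

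An \emph{$H$-lattice} is an $H$-module which is free of finite rank over $\Zset$. An $H$-lattice $K$ is \emph{coflasque} if $H^1(H',K)=0$ for all $H'\leq H$, and \emph{flasque} if $\widehat H^{-1}(H',K)=0$ for all $H'\leq H$. A \emph{permutation module} is a module $\Zset[X]$ for any $\Gamma$-set $X$, with no order specified.

\begin{theorem}[Equivariant EHS theorem]\label{main}
For a finite group $\Gamma$ and an ordered $\Gamma$-group $G$, the following are equivalent.
\begin{enumerate}
\item $G$ is a direct limit of permutation $\Gamma$-groups.
\item $G$ is a dimension group, and each $\Gamma$-subquotient of $G$ is, as a module, a direct limit of permutation modules.
\item $G$ is a dimension group, and $H^1(H,K\otimes A)=0$ for each $\Gamma$-subquotient $A$, each $H\leq\Gamma$, and each coflasque $H$-lattice $K$.
\end{enumerate}
\end{theorem}

If $G$ is simple, condition (2) concerns only the module $G$. The proof of the theorem needs two lemmas and a form of the Shen criterion.

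\begin{lemma}\label{division}
Let $G$ be a dimension group, $e\in G^+$, $w\in\langle e\rangle$, and $n\geq1$. Then $w=na+r$ with $a,r\in\langle e\rangle$ and $0\leq r\leq ne$.
\end{lemma}
\begin{proof}
By the classical EHS theorem, a relation $-ke\leq w\leq ke$ lifts to a simplicial group. There, divide each coordinate of $w$ by $n$ with remainder.
\end{proof}

Call $z>0$ \emph{singular} if there is no $w>0$ with $2w\leq z$.

\begin{lemma}\label{singular}
Let $G$ be a dimension group with an action of $\Gamma$ and with a singular element $z$. Then $G$ has a nonzero lattice-ordered $\Gamma$-ideal $I$ such that each finite subset of $I$ lies in a subgroup which is a permutation $\Gamma$-group in the induced order.
\end{lemma}
\begin{proof}
A sublattice subgroup of $\Zset^m$ is simplicial, since its minimal nonzero positive elements are pairwise disjoint and generate its cone. Hence the following property passes to ideals and to finite direct sums.
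\begin{itemize}
\item[($*$)] The group is lattice-ordered, and its finitely generated sublattice subgroups are simplicial.
\end{itemize}

Let $z=z_1+\dots+z_m$ with $z_i>0$. For $i\neq j$, the relation $0\leq w\leq z_i,z_j$ forces $w=0$. So $\langle z\rangle$ is the ordered direct sum of the $\langle z_i\rangle$, and $\bigoplus\Zset z_i$ is a sublattice of it. Any two such decompositions of $z$ have a common refinement, and $[0,z]$ generates the group $\langle z\rangle$. Thus $\langle z\rangle$ is the directed union of these sublattices, and it has ($*$).

Choose a maximal nonempty $T\subseteq\Gamma$ with $I_0=\bigcap_{\gamma\in T}\gamma\langle z\rangle\neq0$. Distinct translates of $I_0$ have zero intersection, so their sum $I$ has ($*$). The sublattice subgroup generated by a finite invariant subset of $I$ is invariant and simplicial, and $\Gamma$ permutes its minimal nonzero positive elements.
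\end{proof}

\subsection{The Shen criterion}
The idea is to find a non-equivariant factorization which is congruent modulo $|\Gamma|$ to an equivariant one that need not be positive. The average of the first one is then integral, positive, and equivariant.

\begin{proposition}\label{shen}
Assume condition {\rm(3)} of Theorem \ref{main}. Then every morphism $g:\Zset[X]\to G$, with $X$ a finite $\Gamma$-set, factors through a permutation $\Gamma$-group as $g=g'h$ with $\ker h=\ker g$.
\end{proposition}
\begin{proof}
Put $n=|\Gamma|$ and $R=\ker g$. For a dimension group $E$ with a $\Gamma$-action, order $E^X$ entrywise, let $(\gamma x)_\xi=\gamma x_{\gamma^{-1}\xi}$, and put
\[M(E)=\Big\{x\in E^X\ \Big|\ \sum_\xi r_\xi x_\xi=0\text{ for all }r\in R\Big\},\qquad M=M(\Zset).\]
For $\varphi\in M$ and $y\in E$, write $\varphi\otimes y=(\varphi_\xi y)_\xi$. Call $x\in M(E)^+$ \emph{decomposable} if $x=\sum_{c\in C}\varphi_c\otimes y_c$, where $C$ is a finite $\Gamma$-set and the maps $c\mapsto\varphi_c\in M^+$ and $c\mapsto y_c\in E^+$ are equivariant.

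It suffices to prove that every $\Gamma$-fixed $x\in M(G)^+$ is decomposable. Indeed, for $x=(g(\xi))_\xi$, the formulas $h(\xi)=\sum_c(\varphi_c)_\xi\,c$ and $g'(c)=y_c$ then give the required factorization through $\Zset[C]$.

By Gordan's lemma, the monoid $(M^+)^H$ is finitely generated for each $H\leq\Gamma$. So there is a finite invariant set $B\subseteq M^+\setminus\{0\}$ such that $B^H$ generates $(M^+)^H$ for every $H$. Define the equivariant map
\[\pi:E^B\to M(E),\qquad \pi(p)=\sum_{\varphi\in B}\varphi\otimes p_\varphi.\]
Then $x$ is decomposable if and only if $x=\pi(p)$ for a $\Gamma$-fixed $p\geq0$. For the forward direction, take one $c$ in each orbit of $C$, write $\varphi_c$ as a sum of elements of $B$ fixed by the stabilizer of $c$, and translate these expressions.

\smallskip
\noindent\textbf{Step 1: a minimal counterexample.}
Suppose that a fixed $x\in M(G)^+$ is not decomposable. Decomposability modulo an ideal involves only finitely many congruences. So if $x$ is decomposable modulo the union of a chain of $\Gamma$-ideals, it is decomposable modulo one of them. By Zorn's lemma, some $\Gamma$-ideal is maximal among those modulo which $x$ is not decomposable. We factor it out, which preserves condition (3). Now $x\neq0$, and $x$ is decomposable modulo every nonzero $\Gamma$-ideal.

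\smallskip
\noindent\textbf{Step 2: lifting.}
\emph{Let $I$ be a nonzero $\Gamma$-ideal, and let $t\in(I^+)^B$ satisfy $\pi(t)\leq x$. Then there is $p\in G^B$ with $p\geq t$, $\pi(p)=x$, and $\gamma p-p\in I^B$ for all $\gamma\in\Gamma$.}

By Step 1, there is $q\in(G^+)^B$ which is fixed modulo $I$ and satisfies $\pi(q)\equiv x$ modulo $I$. Put $x'=x-\pi(t)\in M(G)^+$, and choose $w\in I^+$ with $-w\leq x'_\xi-\pi(q)_\xi\leq w$ for all $\xi$. The group $R$ is finitely generated. So the classical EHS theorem gives a positive homomorphism $f:\Zset^m\to G$ and positive lifts of $x'$, $q$, and $w$ which satisfy these inequalities, the lift of $x'$ lying in $M(\Zset^m)$. Let $x^j\in M^+$, $q^j\in(\Zset^+)^B$, and $w^j\in\Zset^+$ be their $j$-th coordinates.

If $w^j=0$, then $\pi(q^j)=x^j$, and we put $p^j=q^j$. If $w^j>0$, then $f(e_j)\in I$, and we choose any $p^j\in(\Zset^+)^B$ with $\pi(p^j)=x^j$. The element $p=t+\sum_jp^j\otimes f(e_j)$ satisfies $p\geq t$, $\pi(p)=x$, and $p\equiv q$ modulo $I$, as required.

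\smallskip
\noindent\textbf{Step 3: $G$ has no singular element.}
Otherwise, take $I$ from Lemma \ref{singular} and take $p$ from Step 2 with $t=0$. Put $p'=p+\bigwedge_\gamma(\gamma p-p)$, where the infimum is taken in $I^B$.

We claim that $p'$ is the greatest lower bound of the elements $\gamma p$ in $G^B$. If $q$ is another lower bound, interpolation gives $q'$ with $q,p'\leq q'\leq\gamma p$ for all $\gamma$. By convexity, $q'-p\in I^B$. Hence $q\leq q'\leq p'$, which proves the claim. It follows that $p'$ is fixed and that $0\leq p'\leq p$.

Now $x-\pi(p')=\pi(p-p')$ is a fixed element of $M(I)^+$. Its entries lie in a permutation $\Gamma$-group $\Zset[C]\subseteq I$, so it equals $\sum_{c\in C}\varphi_c\otimes c$ for unique $\varphi_c\in M^+$. By uniqueness, $c\mapsto\varphi_c$ is equivariant. Thus $x$ is decomposable, a contradiction.

\smallskip
\noindent\textbf{Step 4: the choice of an ideal.}
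For nonempty $S\subseteq X$, put $J_S=\bigcap_{\xi\in S}\langle x_\xi\rangle$. Fix a maximal $S$ with $J_S\neq0$, and let $H$ be its setwise stabilizer. Put
\[B_S=\{\varphi\in B\mid\supp\varphi\subseteq S\},\qquad K=\ker(\pi:\Zset^{B_S}\to M).\]

The $H$-lattice $K$ is coflasque. To see this, let $H'\leq H$ and let $\psi\in\pi(\Zset^{B_S})$ be fixed by $H'$. Adding a large multiple of $\sum_{\varphi\in B_S}\varphi$ to $\psi$ gives an element of $(M^+)^{H'}$ supported in $S$. This element is a sum of $H'$-fixed members of $B_S$. So $\psi$ is the image of an $H'$-fixed element of $\Zset^{B_S}$. Since $H^1(H',\Zset^{B_S})=0$, the long exact sequence gives $H^1(H',K)=0$.

Let $k_1,\dots,k_d$ be a $\Zset$-basis of $K$. Choose $v\in(\Zset^+)^B$, constant on $B_S$ and zero elsewhere, with $v\geq n\sum_i|k_i|$; absolute values are taken entrywise. By Riesz decomposition, some nonzero element of $J_S^+$ lies below every $x_\xi$ with $\xi\in S$. By Step 3, we can halve it repeatedly. As $\pi(v)$ is supported in $S$, this gives $0<z\in J_S$ with $n\,\pi(v)\otimes z\leq x$.

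Put $e=N_Hz$ and $I_0=\langle e\rangle\subseteq J_S$. Let $\delta$ run over representatives of the left cosets of $H$. By the maximality of $S$, the ideals $\delta I_0\subseteq J_{\delta S}$ have pairwise zero intersections. Put
\[I=\bigoplus_\delta\delta I_0,\qquad t=N_\Gamma(v\otimes z)=\sum_\delta\delta(v\otimes e),\qquad W=\bigoplus_\delta\delta(K\otimes I_0)\subseteq I^B.\]
The $\Gamma$-module $W$ is killed by $\pi$. We have $n\pi(t)\leq N_\Gamma x=nx$, so $\pi(t)\leq x$. Let $p$ be given by Step 2 for this $I$ and this $t$.

\smallskip
\noindent\textbf{Step 5: an invariant solution.}
We claim that $s=\gamma p-p$ lies in $W$ for each $\gamma\in\Gamma$. Both $p$ and $\gamma p$ are positive and map to $x$, so their $\varphi$-entries lie in $J_{\supp\varphi}$. Hence
\[s_\varphi\in J_{\supp\varphi}\cap I=\bigoplus_\delta(J_{\supp\varphi}\cap\delta I_0).\]
By the maximality of $\delta S$, the summand indexed by $\delta$ is zero unless $\supp\varphi\subseteq\delta S$. So $s=\sum_\delta\delta s^\delta$ with $s^\delta\in I_0^{B_S}$. Since $\pi(s)=0$ and the sum defining $I$ is direct, $\pi(s^\delta)=0$ for each $\delta$. As $I_0$ is torsion-free, $s^\delta\in K\otimes I_0$. This proves the claim.

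By Shapiro's lemma, $H^1(\Gamma,W)\cong H^1(H,K\otimes I_0)$. This is a direct summand of $H^1(H,K\otimes I)$, which is zero by condition (3). Thus the cocycle $\gamma\mapsto\gamma p-p$ is a coboundary in $W$. In other words, $y=p-w$ is fixed for some $w\in W$.

\smallskip
\noindent\textbf{Step 6: averaging.}
Write $w=\sum_{\delta,i}\delta(k_i\otimes w_{\delta i})$ with $w_{\delta i}\in\langle e\rangle$, and apply Lemma \ref{division} to each $w_{\delta i}$. We obtain $w=na+r$ with $a\in W$ and
\[r\leq\sum_\delta\delta\Big(n\sum_i|k_i|\otimes e\Big)\leq t\leq p.\]
Thus $y+na=p-r\geq0$. Applying $N_\Gamma$ gives $n(y+N_\Gamma a)\geq0$, so $y+N_\Gamma a\geq0$ by unperforation. This element is fixed, and $\pi$ maps it to $x$ because $\pi(W)=0$. So $x$ is decomposable, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
(1)$\Rightarrow$(2). Let $G$ be the limit of groups $\Zset[X_\lambda]$; the argument allows the $\Gamma$-sets $X_\lambda$ to be infinite. Then $G$ is a dimension group. For a $\Gamma$-ideal $I$, put $X_\lambda(I)=\{\xi\in X_\lambda\mid g_\lambda(\xi)\in I\}$. By convexity, the groups $\Zset[X_\lambda(I)]$ form a subsystem with limit $I$. Hence $I/I'$ is the limit of the modules $\Zset[X_\lambda(I)\setminus X_\lambda(I')]$.

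(2)$\Rightarrow$(3). The functor $H^1(H,K\otimes-)$ commutes with direct sums and direct limits, and $H^1(H,K\otimes\Zset[H/H'])\cong H^1(H',K)=0$.

(3)$\Rightarrow$(1). Apply Lemma \ref{limit} to all morphisms from permutation $\Gamma$-groups to $G$, using Proposition \ref{shen}.
\end{proof}

\subsection{Two special cases}

\begin{corollary}\label{lattice}
Every lattice-ordered abelian group with an action of a finite group $\Gamma$ is a direct limit of permutation $\Gamma$-groups.
\end{corollary}
\begin{proof}
Let $A$ be a nonzero $\Gamma$-subquotient; it is lattice-ordered. Suppose that $\gamma$ moves some $a\geq0$ in an ideal $J$ of $A$. Then $a'=a-\bigwedge_k\gamma^ka>0$ and $\bigwedge_k\gamma^ka'=0$. Take the largest $k$ with $b=a'\wedge\gamma a'\wedge\dots\wedge\gamma^ka'\neq0$. Then $b\in J$ and $b\wedge\gamma b=0$. Starting from $J=A$ and shrinking $J$ in this way, we reach an ideal $J\neq0$ such that each $\gamma$ either fixes $J$ pointwise or satisfies $\gamma J\cap J=0$.

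The sum of the translates of $J$ is then induced from a torsion-free module with trivial action. So it is a direct limit of permutation modules. By transfinite induction, $A$ is the union of a continuous chain of $\Gamma$-ideals whose factors are of this kind. The vanishing of $H^1(H,K\otimes-)$ passes to extensions and to unions of chains, so condition (3) of Theorem \ref{main} holds.
\end{proof}

For a finite group $H$ acting on $G$, consider the following norm and comparison axioms.
\begin{itemize}
\item[(N$_H$)] Every $H$-fixed element of $G^+$ equals $N_Hy$ for some $y\in G^+$.
\item[(C$_H$)] If $x,y\in G^+$ and $N_Hx\leq N_Hy$, then $x=\sum_{h\in H}x_h$ for some $x_h\in G^+$ with $\sum_{h\in H}hx_h\leq y$.
\end{itemize}

\begin{lemma}\label{axioms}
\begin{enumerate}
\item A direct limit of groups $\Zset[X]$, for $H$-sets $X$, satisfies {\rm(C$_H$)}. If the $H$-sets are free, it also satisfies {\rm(N$_H$)}.
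\item In a dimension group, {\rm(C$_H$)} implies $\widehat H^{-1}(H,A)=0$ for every $H$-subquotient $A$, and {\rm(N$_H$)} implies $\widehat H^0(H,I)=0$ for every $H$-ideal $I$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) In $\Zset[X]$, the relation $N_Hx\leq N_Hy$ says that on each orbit the coefficient sum of $x$ is at most that of $y$. So the points of $x$ can be moved injectively to points of $y$. The norm axiom is clear on free orbits. Both axioms pass to limits by lifting.

(2) Axiom (C$_H$) passes to $H$-ideals by convexity. It passes to quotients because $N_Hx\leq N_Hy+w$ with $w\geq0$ implies $N_Hx\leq N_H(y+w)$. Let $N_H(x-y)=0$ with $x,y\in A^+$, and choose $x_h$ as in (C$_H$). The positive element $y-\sum hx_h$ has norm zero, so it is zero. Hence $x-y=\sum(1-h)x_h$.

If $x\in I^H$, choose $w\in I^+$ with $x+w\geq0$. By (N$_H$), $x+N_Hw=N_Hy$ with $y\geq0$, and $y\in I$ by convexity. So $x\in N_HI$.
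\end{proof}

\begin{theorem}\label{cyclic}
Let all Sylow subgroups of $\Gamma$ be cyclic, and let $G$ be a dimension group with an action of $\Gamma$. The following are equivalent.
\begin{enumerate}
\item $G$ is a direct limit of permutation $\Gamma$-groups.
\item {\rm(C$_H$)} holds for all $H\leq\Gamma$.
\item $H^1(H,A)=0$ for all $H\leq\Gamma$ and all $\Gamma$-subquotients $A$.
\end{enumerate}
For every other finite group, {\rm(2)} does not imply {\rm(1)}.
\end{theorem}
\begin{proof}
By the theorem of Endo and Miyata \cite[Theorem 1.5]{EM}, the Sylow subgroups of a finite group are cyclic if and only if each flasque lattice is a direct summand of a permutation lattice. By duality, the same holds with ``coflasque'' in place of ``flasque''.

Lemma \ref{axioms} gives (1)$\Rightarrow$(2). It also gives (2)$\Rightarrow$(3), because $H^1\cong\widehat H^{-1}$ for cyclic groups and $H^1(H,A)$ is detected on the Sylow subgroups of $H$. Assume (3), and let $K$ be a coflasque $H$-lattice. Then $H^1(H,K\otimes A)$ is a summand of a sum of groups $H^1(H',A)=0$. So Theorem \ref{main} gives (1).

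If some Sylow subgroup is not cyclic, take a flasque $\Gamma$-lattice $L$ which is not a summand of a permutation lattice. Let $G=\Qset\oplus L$, with trivial action on $\Qset$ and with cone $\{(\alpha,l)\mid\alpha>0\}\cup\{0\}$. This is a dimension group.

Suppose $x,y\geq0$ and $N_Hx\leq N_Hy$. Then either $x\leq y$, or $x$ and $y$ have the same first coordinate $\alpha>0$ and $N_H(x-y)=0$. In the second case, $x-y=\sum_{h\neq1}(1-h)l_h$ with $l_h\in L$. The elements $x_h=(\alpha/|H|,l_h)$ for $h\neq1$ and $x_1=x-\sum_{h\neq1}x_h$ verify (C$_H$). So (2) holds. If (1) held, the split inclusion of the finitely presented module $L$ into $G$ would factor through a permutation lattice, contrary to the choice of $L$.
\end{proof}

\section{Dimension \texorpdfstring{$\Gamma$}{Gamma}-groups for locally finite \texorpdfstring{$\Gamma$}{Gamma}}\label{sec_locfin}

In this section, we return to a prescribed stabilizer $\Delta$ and replace the decomposition property by conditions on finite subgroups.

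\begin{theorem}\label{finite_stabilizer}
Let $\Gamma$ be locally finite and let $\Delta$ be a finite subgroup. An ordered $\Gamma$-group $G$ is a direct limit of $\Delta$-simplicial groups if and only if it is a dimension group and the following hold for every finite $H\leq\Gamma$.
\begin{enumerate}
\item Each $H$-subquotient of $G$ is a direct limit of permutation $H$-modules.
\item Each $H$-fixed element of $G^+$ is a finite sum $\sum_jb_jy_j$, where the $y_j\in G^+$ are fixed by $\Delta$ and the $b_j\in\Zset^+[\Gamma/\Delta]$ are fixed by $H$.
\end{enumerate}
\end{theorem}
\begin{proof}
The necessity of (1) was shown in the proof of Theorem \ref{main}. For (2), lift the element together with the equations which say that it is $H$-fixed.

For sufficiency, we apply Lemma \ref{limit} to all morphisms from $\Delta$-simplicial groups to $G$. Its first condition is (2) for $H=\{1\}$. Let $g:P=\Zset[\Gamma/\Delta]^n\to G$ and $g(z)=0$. Choose a finite subgroup $H\supseteq\Delta$ with $z\in P_0=\Zset[H/\Delta]^n$. By (1), Theorem \ref{main}, and Proposition \ref{shen}, the restriction of $g$ to $P_0$ factors through a permutation $H$-group $Q_0$ by a map which kills $z$.

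Since $P=\Zset[\Gamma]\otimes_{\Zset[H]}P_0$, the morphism $g$ factors through $\Zset[\Gamma]\otimes_{\Zset[H]}Q_0$ by a map which kills $z$. The latter group is a finite sum of groups $\Zset[\Gamma/H_i]$ with $H_i$ finite. Condition (2) for $H_i$ says exactly that each morphism $\Zset[\Gamma/H_i]\to G$ factors through a $\Delta$-simplicial group.
\end{proof}

After factoring out the normal core of $\Delta$, this also covers every subgroup of finite index in an arbitrary group.

An ordered $\Gamma$-group $G$ is a dimension $\Gamma$-group exactly when it satisfies (SDP$_{\{1\}}$) over $\Gamma/\Stab(G)$. So the next theorem identifies the dimension $\Gamma$-groups among all $G$ for which this quotient is locally finite. Recall that a module over a finite group is \emph{cohomologically trivial} if its Tate cohomology vanishes for all subgroups.

\begin{theorem}[EHS theorem for dimension $\Gamma$-groups]\label{free}
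For a locally finite group $\Gamma$ and an ordered $\Gamma$-group $G$, the following are equivalent.
\begin{enumerate}
\item $G$ satisfies {\rm(SDP$_{\{1\}}$)}.
\item $G$ is a direct limit of the ordered $\Gamma$-groups $\Zset[\Gamma]^n$.
\item $G$ is a dimension group, and {\rm(N$_H$)} and {\rm(C$_H$)} hold for every finite $H\leq\Gamma$.
\item $G$ is a dimension group, and for every finite $H\leq\Gamma$ each $H$-ideal is a cohomologically trivial $H$-module.
\end{enumerate}
If $\Gamma$ is finite, it suffices to take $H=\Gamma$ in {\rm(4)}.
\end{theorem}
\begin{proof}
We use two facts from \cite[Chapter IX]{Serre}. A module is cohomologically trivial if its Tate cohomology vanishes in two consecutive degrees for each Sylow subgroup. The tensor product of a cohomologically trivial module and a torsion-free module is cohomologically trivial.

Theorem \ref{structure} gives (1)$\Leftrightarrow$(2). Lemma \ref{axioms} and the first fact give (2)$\Rightarrow$(3)$\Rightarrow$(4).

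Assume (4) and fix a finite $H$. Every $H$-subquotient is cohomologically trivial, by the long exact sequence. By the second fact and Theorem \ref{main}, $G$ is a direct limit of permutation $H$-groups, and condition (1) of Theorem \ref{finite_stabilizer} holds. If $\Gamma$ is finite, the case $H=\Gamma$ yields this conclusion, and $\widehat H^0(H,G)=0$, for all subgroups $H$ at once.

It remains to prove (N$_H$), which implies condition (2) of Theorem \ref{finite_stabilizer} for $\Delta=\{1\}$. Let $x\in G^+$ be fixed by $H$. Since $\widehat H^0(H,G)=0$, we have $x=N_Hy$ for some $y\in G$. Lift the relation $N_Hy\geq0$ to a permutation $H$-group. There, the coefficient sum of $y$ on each orbit is nonnegative. Concentrating this sum at one point of the orbit gives a positive element with the same norm.
\end{proof}

The axioms in (3) are first-order sentences in the language with $+$, $-$, $0$, $\leq$, and a unary symbol for each $\gamma\in\Gamma$. No other group admits such axioms.

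\begin{theorem}\label{dichotomy}
The direct limits of the groups $\Zset[\Gamma]^n$ form a first-order axiomatizable class if and only if $\Gamma$ is locally finite. If $\Gamma$ is not locally finite, some ordered $\Gamma$-group elementarily equivalent to $\Zset[\Gamma]$ is not a dimension $\Gamma$-group.
\end{theorem}
\begin{proof}
By Theorem \ref{free}, it suffices to prove the second sentence. Let a finite symmetric set $\Sigma$ generate an infinite subgroup. Let $x_k\in\Zset^+[\Gamma]$ be the sum of the elements of this subgroup of word length at most $k$, and put $w_k=x_{k+1}-x_k$. Let $G$ be an ultrapower of $\Zset[\Gamma]$ by a nonprincipal ultrafilter on the positive integers. The classes $x,w\in G^+$ of the two sequences satisfy $\sigma x\leq x+w$ for all $\sigma\in\Sigma$.

Suppose that $G$ is a dimension $\Gamma$-group. As $\Stab(G)=\{1\}$, Theorem \ref{structure} lets us lift $x$ and $w$, with these inequalities, to $\tilde x,\tilde w\in\Zset^+[\Gamma]^m$. In a coordinate where $\tilde w$ is zero, the support of $\tilde x$ is finite and invariant under $\Sigma$, so it is empty. Therefore $\tilde x\leq a\tilde w$ for some $a\in\Zset^+[\Gamma]$, and so $x_k\leq aw_k$ for infinitely many $k$. For each such $k$, the identity lies in the support of $aw_k$, so the support of $a$ contains an element of word length $k+1$. This is impossible, since that support is finite.
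\end{proof}

\section{Some remarks and open problems}\label{sec_remarks}

\subsection{Countability}
Question 6.1 of \cite{Vas} asks whether every countable dimension $\Gamma$-group is realized by a graded ultramatricial ring over a graded division ring. By Theorems \ref{structure} and \ref{realization}, the answer is yes for every countable $\Gamma$. It can be no for uncountable $\Gamma$.

\begin{example}
Let $\Gamma=\prod_{k\geq1}\Zset_2$ act coordinatewise on $G=\bigoplus_{k\geq1}\Qset[\Zset_2]$, ordered coefficientwise. All ideals are $\Qset$-vector spaces, so $G$ is a countable dimension $\Gamma$-group by Theorem \ref{free}. Suppose that $G$ is the limit of a sequence of $\Delta$-simplicial groups. Then $\Delta=\{1\}$, because $\Gamma$ is abelian and acts faithfully. So the stabilizer of any $x>0$ is a countable union of finite groups. But this stabilizer has finite index in the uncountable group $\Gamma$.
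\end{example}

\subsection{Unperforation}
In \cite{Vas}, $G$ is called unperforated with respect to $\Delta$ if $ax\geq0$ with $a\in\Zset^+[\Gamma]$ implies $x=\sum b_jy_j$ for some $y_j\in G^+$ and $b_j\in\Zset[\Gamma]$ with $\rho(ab_j)\geq0$. Question 6.3 of \cite{Vas} asks whether this and interpolation imply (SDP$_{\Delta'}$) for some $\Delta'$. The answer is no, already for $\Gamma=\Zset_2$ and $\Delta=\{1\}$.

\begin{example}
Let $\Gamma=\{1,\tau\}$, let $\varepsilon:\Zset[\Gamma]\to\Zset$ be the augmentation, and let $G=\Qset\oplus\Qset\oplus\Zset[\Gamma]$ with trivial action on the first two summands. Put $I=\{(0,\beta,c)\mid\varepsilon(c)=0\}$. Let $G^+$ consist of $0$, all $(\alpha,\beta,c)$ with $\alpha>0$, and all $(0,\beta,c)\in I$ with $\beta>0$.

The group $I$ has interpolation. So does $G$: given $x_1,x_2\leq y_1,y_2$, either the first coordinates are strictly separated, or the elements with the critical first coordinate lie in one coset of $I$ and can be interpolated there.

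Suppose that $0\neq a\in\Zset^+[\Gamma]$, $ax\geq0$, and $x\notin G^+$. Then $x=(0,0,c)$ with $ac=0$ and $\varepsilon(c)=0$, so $x=c\cdot(1,0,1)$. Thus $G$ is unperforated with respect to $\{1\}$.

Now let $x_1=(0,1,1-\tau)$ and $x_2=(0,1,0)$, so that $(1+\tau)x_1-(1+\tau)x_2=0$. Property (SDP$_\Gamma$) would give $x_i=\sum_j b_{ij}y_j$ with $\varepsilon(b_{1j})=\varepsilon(b_{2j})$. Every $y_j$ with a nonzero coefficient lies in $I$. Hence $x_1-x_2$ lies in $(1-\tau)I=2\Zset\cdot(0,0,1-\tau)$, which is false. So (SDP$_{\Delta'}$) fails for every $\Delta'$.

The module $G$ is itself cohomologically trivial. So the conditions on ideals in Theorems \ref{main} and \ref{free} cannot be imposed on $G$ alone.
\end{example}

\subsection{Actions on AF algebras}
Blackadar \cite[10.11.3]{Blackadar} asked whether finite cyclic actions on $K_0$ of an AF algebra lift to the algebra. Barlak and Szab\'o \cite{BS} lift all actions of a finite group $\Gamma$ when the algebra absorbs the UHF algebra of type $|\Gamma|^\infty$. Theorem \ref{main} settles the question for \emph{AF-actions}, those which preserve each term of an increasing sequence of finite-dimensional subalgebras with dense union.

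\begin{corollary}
Let $A$ be a unital AF algebra. An action of a finite group $\Gamma$ on $(K_0(A),K_0(A)^+,[1])$ is induced by an AF-action on $A$ if and only if each $\Gamma$-subquotient of $K_0(A)$ is a direct limit of permutation modules.
\end{corollary}
\begin{proof}
An action on a finite-dimensional algebra makes its $K_0$-group a permutation $\Gamma$-group, which gives necessity. Conversely, Theorem \ref{main} and Lemma \ref{scales} write $(K_0(A),[1])$ as the limit of a sequence $(\Zset[X_k],v_k)$. After discarding finitely many terms, the $v_k$ are fixed by $\Gamma$. The entries $m(\xi,\xi')$ of the connecting matrices are $\Gamma$-invariant. So $\Gamma$ acts on the Bratteli diagram with edges $(\xi,\xi',l)$, $1\leq l\leq m(\xi,\xi')$, by $\gamma(\xi,\xi',l)=(\gamma\xi,\gamma\xi',l)$; the edges from the root are treated in the same way using $v_1$. This gives compatible actions on the finite-dimensional path algebras. By Elliott's classification theorem, their limit is isomorphic to $A$ by an isomorphism which induces the given identification of $K_0$.
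\end{proof}

For cyclic $\Gamma$, the condition reduces to the vanishing of $H^1$ in Theorem \ref{cyclic}. The corollary does not settle Blackadar's question for general actions. For instance, the automorphism $(\alpha,l)\mapsto(\alpha,-l)$ of the strictly ordered group $\Zset[1/2]\oplus\Zset$ has nonzero $H^1$, yet it lifts to an automorphism of order two \cite{Zhang}.

\subsection{Groups which are not locally finite}
For these groups, Theorem \ref{structure} is our only general criterion. Theorem \ref{dichotomy} excludes first-order axioms, but it leaves room for conditions of other kinds.

\begin{question}
Can the direct limits of the ordered $\Zset$-groups $\Zset[t,t^{-1}]^n$ be characterized among dimension groups with an automorphism by conditions on ideals and traces?
\end{question}

\begin{thebibliography}{99}

\bibitem{AR} J. Ad\'amek, J. Rosick\'y, \emph{Locally presentable and accessible categories}, London Math. Soc. Lecture Note Ser. 189, Cambridge Univ. Press, 1994.

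\bibitem{BS} S. Barlak, G. Szab\'o, \emph{Rokhlin actions of finite groups on UHF-absorbing $C^*$-algebras}, Trans. Amer. Math. Soc. 369 (2017); arXiv:1403.7312.

\bibitem{Blackadar} B. Blackadar, \emph{$K$-theory for operator algebras}, 2nd ed., Cambridge Univ. Press, 1998.

\bibitem{CD} B. N. Choi, A. J. Dean, \emph{A modification of the Effros--Handelman--Shen theorem with $\Zset_2$ actions}, C. R. Math. Acad. Sci. Soc. R. Can. (2021).

\bibitem{CTS} J.-L. Colliot-Th\'el\`ene, J.-J. Sansuc, \emph{La $R$-\'equivalence sur les tores}, Ann. Sci. \'Ecole Norm. Sup. (4) 10 (1977), 175--229.

\bibitem{EHS} E. G. Effros, D. E. Handelman, C.-L. Shen, \emph{Dimension groups and their affine representations}, Amer. J. Math. 102 (1980), 385--407.

\bibitem{EM} S. Endo, T. Miyata, \emph{On a classification of the function fields of algebraic tori}, Nagoya Math. J. 56 (1975), 85--104.

\bibitem{Goodearl} K. R. Goodearl, \emph{Partially ordered abelian groups with interpolation}, Math. Surveys Monogr. 20, Amer. Math. Soc., 1986.

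\bibitem{GW} K. R. Goodearl, F. Wehrung, \emph{Representations of distributive semilattices in ideal lattices of various algebraic structures}, Algebra Universalis 45 (2001), 71--102.

\bibitem{Izumi} M. Izumi, \emph{Finite group actions on $C^*$-algebras with the Rohlin property, II}, Adv. Math. 184 (2004), 119--160.

\bibitem{Katsov} Y. Katsov, \emph{On flat semimodules over semirings}, Algebra Universalis 51 (2004), 287--299.

\bibitem{Lazard} D. Lazard, \emph{Autour de la platitude}, Bull. Soc. Math. France 97 (1969), 81--128.

\bibitem{Serre} J.-P. Serre, \emph{Local fields}, Grad. Texts in Math. 67, Springer, 1979.

\bibitem{Vas} L. Va\v s, \emph{Simplicial and dimension groups with group action and their realization}, arXiv:1805.07636.

\bibitem{Zhang} Y. Zhang, \emph{On a lifting question of Blackadar}, Ann. Funct. Anal. 9 (2018), 485--499.

\end{thebibliography}

\end{document}
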